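\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\T}{{\mathcal T}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\ind}[1]{{\bf 1}_{\{#1\}}}
\newcommand{\eop}{\mbox{}\hfill$\Box$}

\begin{document}

\title{\sc Watermark Options with Bubbles and Crashes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We price perpetual American watermark options on an asset whose price is a Markov process with no upward jumps. The models covered include local volatility diffusions, with or without crashes, and exponential spectrally negative L\'evy processes of unbounded variation. Under a monotonicity condition, we prove an integral test that is necessary and sufficient for the value to be finite. The same test supplies a terminal condition that selects the exercise boundary among the solutions to a first-order ODE. For diffusions, the test and the characterisation of the value hold without the monotonicity condition. In local volatility models of bubbles, a problem left open by Rodosthenous and Zervos, the value can be finite only if the running maximum enters the payoff with a power less than one, and we identify a finite limit of the exercise boundary. For L\'evy models, we determine exactly when the value is finite, including two borderline cases that were not settled for geometric Brownian motion.
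\\\\
{\em MSC2020 subject classification\/}: 60G40, 60G51, 60J60, 91G20.
\\\\
{\em JEL subject classification\/}: G13, C61.
\\\\
{\em Key words and phrases\/}: optimal stopping, running maximum, integral test, scale function, strict local martingale, maximality principle.
\end{abstract}

\section{Introduction}

A watermark option pays more the further an asset's price has dropped below its record level. Rodosthenous and Zervos~\cite{RZ17} introduced these contracts as protection against events such as a market collapse or the bursting of a bubble. They priced the perpetual American versions for a geometric Brownian motion, which exhibits neither crashes nor bubbles, and they proposed pricing in local volatility models of bubbles as an open problem. We solve that problem as a special case of a theorem that also allows the price to jump downwards.

Let $X$ be a positive price process with $X_0=x$, and let $S_t=s\vee\sup_{t'\le t}X_{t'}$, where $s\ge x$. We study the value functions
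\begin{align}
v(x,s)&=\sup_{\tau\in\T}\e\left[e^{-r\tau}\left(\frac{f(S_\tau)}{X_\tau^a}-K\right)^+\ind{\tau<\infty}\right],\label{v}\\
u(x,s)&=\sup_{\tau\in\T}\e\left[e^{-r\tau}\bigl(f(S_\tau)-KX_\tau^a\bigr)^+\ind{\tau<\infty}\right].\label{u}
\end{align}
Here, $\T$ is the set of stopping times, $a,r>0$, $K\ge0$, and $f$ is a $C^1$ function with $f>0$ and $f'>0$. Watermark options correspond to $f(s)=s^b$.

Suppose for a moment that $X$ is a geometric Brownian motion, and let $m<0<n$ be the exponents for which $e^{-rt}X_t^m$ and $e^{-rt}X_t^n$ are martingales. The main theorem of~\cite{RZ17} solves (\ref{v}) for $f(s)=s^b$ when $m+a<0$, $b<a+n$ and $b\ne a$. The value is shown there to be infinite if $m+a>0$ or $b>a+n$, and the two cases of equality are not treated. The exercise boundary is found by a phase-plane analysis of an explicit ODE. More recently, the same authors~\cite{RZ25} solved (\ref{v}) for $f(s)=1-e^{-s}$ and $a=K=1$, again for a geometric Brownian motion. They showed that, in this example, the maximality principle of Peskir~\cite{P98} selects the wrong solution to the ODE.

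Related problems for geometric Brownian motion include the Russian option of Shepp and Shiryaev~\cite{SS93} and the $\pi$-options of Guo and Zervos~\cite{GZ10}. For a general diffusion, the reward $S$ and a running cost, Peskir~\cite{P98} proved that solvability is equivalent to the existence of a maximal solution to an ODE. Pedersen~\cite{P00} studied discounted problems. Rewards depending on the maximum of a spectrally negative L\'evy process were treated by Avram, Kyprianou and Pistorius~\cite{AKP04}, Ott~\cite{O13}, and Kyprianou and Ott~\cite{KO14}.

Two ideas that we use come from earlier work. Freezing the maximum, so as to obtain a family of one-dimensional problems, is the approach of Alvarez and Matom\"aki~\cite{AM14} and Egami and Oryu~\cite{EO16} for diffusions. Treating the level of the maximum as the independent variable, by means of exit problems over short ranges, appears in Landriault, Li and Zhang~\cite{LLZ17} and Avram and Goreac~\cite{AG18}. Our main observation is that the value on the diagonal, suitably normalised, solves a scalar ODE whose solutions can only move apart as $s$ increases. Finiteness, uniqueness and the correct condition at infinity all follow from this fact, with no need for explicit formulas.

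In Section~\ref{sec:main}, we solve (\ref{v}) for prices with no upward jumps under a monotonicity assumption (Theorem~\ref{main}). We obtain necessary and sufficient conditions for the value to be finite and for an optimal stopping time to exist. We also characterise the exercise boundary, both by a terminal condition and by a corrected maximality principle. The problems solved in the main theorems of \cite{RZ17} and~\cite{RZ25} are special cases.

In Section~\ref{sec:ram}, we first remove the monotonicity assumption for diffusions and allow for rewards that include (\ref{u}) (Theorem~\ref{thm:diff}). We then treat bubbles (Theorem~\ref{thm:bubble}) and L\'evy models (Theorem~\ref{thm:levy}). We do not cover upward jumps or L\'evy processes of bounded variation.

\section{The solution to the optimal stopping problem for prices with no upward jumps}
\label{sec:main}

Throughout, $X$ is a time-homogeneous strong Markov process with c\`adl\`ag paths in $]0,\infty[$, infinite lifetime and no upward jumps. Stopping times refer to its augmented natural filtration. Any expression containing the factor $e^{-r\tau}$ is zero on $\{\tau=\infty\}$, and ``increasing'' and ``decreasing'' are meant in the weak sense. We write
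\[
T_y=\inf\{t\ge0\mid X_t\ge y\},\qquad \tau_z=\inf\{t\ge0\mid X_t\le z\},
\]
and $R_yg(x)=\e_x\int_0^{T_y}e^{-rt}g(X_t)\,dt$.

Our first assumption says that $X$ has sufficiently regular scale functions. See Noba~\cite{N20} for the general theory of such functions.

\begin{ass}\label{A1}{\rm
We have $\p_x(\tau_z<\infty)>0$ for all $x,z>0$. There exist a $C^1$ function $\psi>0$ and a continuous function $W\ge0$ on $]0,\infty[^2$, with $W(z,x)>0$ if and only if $z<x$, such that
\begin{gather}
\e_x\bigl[e^{-rT_y}\bigr]=\frac{\psi(x)}{\psi(y)},\qquad
\e_x\bigl[e^{-rT_y}\ind{T_y<\tau_z}\bigr]=\frac{W(z,x)}{W(z,y)},\label{exit}\\
R_yg(x)=\int_0^y\left[\frac{\psi(x)}{\psi(y)}W(z,y)-W(z,x)\right]g(z)\,dz\label{res}
\end{gather}
for all $x\le y$, $z<y$ and Borel $g\ge0$. For every continuous $g$, the function $(h,x)\mapsto\int_h^xW(z,x)g(z)\,dz$ is $C^1$ on $\{0<h<x\}$.
}\end{ass}

By (\ref{exit}), $\psi$ is increasing and, for $x\le y$,
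\begin{equation}
z\mapsto W(z,x)/W(z,y)\ \text{ is decreasing on }\ ]0,y[.\label{ratio}
\end{equation}
Also, $e^{-rt}\psi(X_t)$ stopped at $T_y$ equals $\psi(y)\e_x[e^{-rT_y}\mid{\mathcal F}_t]$. Hence $e^{-rt}\psi(X_t)$ is a positive local martingale, and so a supermartingale.

\begin{ass}\label{A2}{\rm
There exists a continuous decreasing function $q$ with $q(0+)>0$ such that, for all $x\le y$, the process
\[
e^{-rt}X_t^{-a}+\int_0^te^{-rt'}q(X_{t'})X_{t'}^{-a}\,dt',
\]
stopped at $T_y$, is a $\p_x$-martingale.
}\end{ass}

We have two families of models in mind.

\smallskip\noindent
{\em Model I (local volatility with crashes).} The process $X$ is the jump-diffusion with generator
\[
\cL g(x)=\tfrac12\sigma^2(x)x^2g''(x)+\mu(x)xg'(x)+\lambda(x)\int_{]0,1[}\bigl[g(xj)-g(x)\bigr]\pi(dj),
\]
assumed non-explosive. The functions $\mu$, $\sigma>0$ and $\lambda\ge0$ are continuous and bounded near $0$, and $\pi$ is a probability measure with $\int j^{-a}\pi(dj)<\infty$. We set
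\[
q(x)=r+a\mu(x)-\tfrac12a(a+1)\sigma^2(x)-\lambda(x)\int(j^{-a}-1)\,\pi(dj).
\]

\noindent
{\em Model II (exponential L\'evy).} We have $X=xe^Y$, where $Y$ is a L\'evy process of unbounded variation with no upward jumps. We write $\kappa(\theta)=\ln\e[e^{\theta Y_1}]$, we denote by $n$ the positive solution to $\kappa(n)=r$, and we set $q=r-\kappa(-a)\in[-\infty,\infty[$. The scale function $W^{(r)}$ is the continuous increasing function that vanishes on $]-\infty,0]$ and has Laplace transform $1/(\kappa(\theta)-r)$, for $\theta>n$. It satisfies $e^{-nt}W^{(r)}(t)\to1/\kappa'(n)$ as $t\to\infty$ (see \cite[Chapter~8]{K14}).

\smallskip
The four lemmas of this section are proved in the Appendix.

\begin{lem}\label{lem:models}
Models I and II satisfy Assumption~\ref{A1}. In Model II, $\psi(x)=x^n$ and $W(z,x)=z^{-1}W^{(r)}(\ln(x/z))$. Either model satisfies Assumption~\ref{A2} if its function $q$ is decreasing and $q(0+)>0$.
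\end{lem}

\begin{rem}{\rm
In Model I with constant $\mu$ and $\lambda=0$, Assumption~\ref{A2} holds if $\sigma$ is increasing and $\frac12a(a+1)\sigma^2(0+)<r+a\mu$. The volatility may grow arbitrarily fast. For a geometric Brownian motion, this is the condition $m+a<0$ of~\cite{RZ17}.
}\eop\end{rem}

To construct a candidate for $v$, we define
\[
G(x,s)=f(s)x^{-a}-K\qquad\text{and}\qquad\rho(x,s)=f(s)q(x)x^{-a}-rK.
\]
The function $\rho$ is the rate at which the holder loses value by waiting while $S$ is constant. By Assumption~\ref{A2}, there is $\Gamma(s)\in\,]0,\infty]$ such that $\rho(x,s)>0$ if and only if $x<\Gamma(s)$. With an exercise level $h>0$ we associate the continuous function
\begin{equation}
w(x,s;h)=G(x,s)+\int_h^\infty W(z,x)\rho(z,s)\,dz.\label{w}
\end{equation}
It equals $G$ for $x\le h$, and it is $C^1$ in all three variables on $\{h<x\}$.

If the level is $h=H(s)$, then the requirement that $s\mapsto w(x,s;H(s))$ have zero derivative on the diagonal is the ODE
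\begin{equation}
\dot H(s)=\frac{f'(s)\left[s^{-a}+\int_{H(s)}^sW(z,s)q(z)z^{-a}\,dz\right]}{W\bigl(H(s),s\bigr)\,\rho\bigl(H(s),s\bigr)}.\label{H-ODE}
\end{equation}
By a {\em solution\/} to (\ref{H-ODE}), we mean one that is defined on all of $]0,\infty[$ and stays in the open set
\[
\D=\{(h,s)\mid 0<h<s\wedge\Gamma(s)\}.
\]
We call a solution {\em admissible\/} if $w(s,s;H(s))>G^+(s,s)$ for all $s>0$.

The ODE becomes simpler in another coordinate. On $\D$, we define
\[
C(h,s)=\frac{w(s,s;h)}{\psi(s)}\qquad\text{and}\qquad
L(h,s)=-\left.\frac{\partial}{\partial x}\,\frac{w(x,s;h)}{\psi(x)}\right|_{x=s}.
\]
The numerator in (\ref{H-ODE}) is the partial derivative $w_s$ and the denominator is $-w_h$, both evaluated at $(s,s;H(s))$. By the chain rule, a $C^1$ curve in $\D$ satisfies (\ref{H-ODE}) if and only if
\begin{equation}
\frac{d}{ds}\,C\bigl(H(s),s\bigr)=-L\bigl(H(s),s\bigr).\label{chain}
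\end{equation}

We connect these objects with optimal stopping through the one-dimensional problems
\begin{equation}
\Theta(x,y,c,\ell)=\frac1{\psi(x)}\sup_{\tau\in\T}\e_x\Bigl[e^{-r\tau}G^+(X_\tau,\ell)\ind{\tau<T_y}+e^{-rT_y}c\psi(y)\ind{T_y\le\tau}\Bigr],\label{Theta}
\end{equation}
for $x\le y$, $c\ge0$ and $\ell>0$. Here, the maximum is frozen at $\ell$, and the option is bought back for $c\psi(y)$ when the price reaches $y$.

\begin{lem}\label{lem:frozen}
Under Assumptions~\ref{A1} and~\ref{A2}, the following hold.

\smallskip\noindent{\rm (I)} For all $h,x\le y$ and $\ell>0$,
\begin{equation}
w(x,\ell;h)=\frac{\psi(x)}{\psi(y)}\,w(y,\ell;h)+R_y\bigl[\rho(\cdot,\ell){\bf 1}_{]0,h]}\bigr](x).\label{pot}
\end{equation}

\noindent{\rm (II)} If $c\psi(y)>G(y,\ell)$, then there is a unique $\eta=\eta(y,c,\ell)\in\,]0,y\wedge\Gamma(\ell)[$ such that $w(y,\ell;\eta)=c\psi(y)$, and $\eta$ is a $C^1$ function. If also $c\ge0$, then $\tau_\eta$ is optimal in (\ref{Theta}),
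\[
\psi(x)\Theta(x,y,c,\ell)=w(x,\ell;\eta),
\]
and $w(x,\ell;\eta)>G(x,\ell)$ for $x\in\,]\eta,y]$.

\smallskip\noindent{\rm (III)} On $\D$, the function $C$ is strictly decreasing in $h$, while $L$ is non-negative and increasing in $h$.
\end{lem}

We can now state the integral test. For $c\ge0$, let
\begin{equation}
\Lambda(c,s)=\begin{cases}L\bigl(\eta(s,c,s),s\bigr),&\text{if }c\psi(s)>G(s,s),\\ \infty,&\text{otherwise,}\end{cases}\label{Lambda}
\end{equation}
and, with $\inf\emptyset=\infty$, let
\begin{equation}
c_*=\inf\left\{c\ge0\ \Big|\ \int_{s_0}^\infty\Lambda(c,s)\,ds<\infty\text{ for some }s_0>0\right\}.\label{cstar}
\end{equation}
This constant is computed from $\psi$, $W$ and the payoff, without solving (\ref{H-ODE}).

For $s<N\le\infty$, we denote by $v^N$ the value of the option that is cancelled at time $T_N$, where $T_\infty=\infty$:
\[
v^N(x,s)=\sup_{\tau\in\T}\e_{x,s}\bigl[e^{-r\tau}G^+(X_\tau,S_\tau)\ind{\tau<T_N}\bigr].
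\]

\begin{lem}\label{lem:P}
Assumptions~\ref{A1} and~\ref{A2} imply the following properties.

\smallskip\noindent{\rm (P1)} The function $\Theta$ is finite.

\smallskip\noindent{\rm (P2)} $v^N(s,s)>G(s,s)$ for all $s<N\le\infty$.

\smallskip\noindent{\rm (P3)} The function $\Lambda$ is decreasing in $c$. It is finite and continuous on the set $\{(c,s)\mid c\ge0,\ c\psi(s)>G(s,s)\}$ and infinite elsewhere. For $(c_0,s)$ in this set,
\[
\frac{\Theta(x,y,c,\ell)-c}{y-x}\longrightarrow\Lambda(c_0,s)
\]
as $(x,y,c,\ell)\to(s,s,c_0,s)$ with $x<y$ and $c\ge0$.
\end{lem}

The next lemma is the central step. We state it so that it can be used again in Section~\ref{sec:ram}.

\begin{lem}\label{lem:diag}
Suppose that the first identity in (\ref{exit}) holds with $\psi$ continuous. Let $G$ be any continuous function that is increasing in $s$, let $v=v^\infty$, and suppose that {\rm (P1)--(P3)} hold for some function $\Lambda$. If $c_*=\infty$, then $v\equiv\infty$. If $c_*<\infty$, then $v$ is finite, the function $U(s)=v(s,s)/\psi(s)$ is $C^1$,
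\begin{equation}
\dot U(s)=-\Lambda\bigl(U(s),s\bigr),\qquad\lim_{s\to\infty}U(s)=c_*,\label{U-ODE}
\end{equation}
and $v(x,s)=\psi(x)\Theta(x,s,U(s),s)$.
\end{lem}

Our main result is the following.

\begin{thm}\label{main}
Consider the problem (\ref{v}) under Assumptions~\ref{A1} and~\ref{A2}. The conditions
\[
\text{$v$ is finite},\qquad c_*<\infty,\qquad\text{(\ref{H-ODE}) has an admissible solution}
\]
are equivalent. If they fail, then $v\equiv\infty$. If they hold, then the following are true.

\smallskip\noindent{\rm (I)} Exactly one solution $H$ to (\ref{H-ODE}) satisfies $\lim_{s\to\infty}C(H(s),s)=c_*$. It is strictly increasing, and it is the largest admissible solution.

\smallskip\noindent{\rm (II)} The stopping region $\{v=G^+\}$ is $\{x\le H(s)\}$, and
\begin{align}
v(x,s)&=w\bigl(x,s;H(s)\bigr)\label{v=w}\\
&=c_*\psi(x)+\e_{x,s}\int_0^\infty e^{-rt}\rho(X_t,S_t)\ind{X_t\le H(S_t)}\,dt.\label{premium}
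\end{align}

\noindent{\rm (III)} The time $\tau^*=\inf\{t\ge0\mid X_t\le H(S_t)\}$ is optimal if $c_*=0$ or if $\e_{x,s}[e^{-r\tau^*}\psi(X_{\tau^*})]=\psi(x)$. Otherwise, no optimal stopping time exists.
\end{thm}
{\bf Proof.}
We first compare solutions. Let $H_1$, $H_2$ be solutions to (\ref{H-ODE}) and let $U_i(s)=C(H_i(s),s)$. If $U_1(s)>U_2(s)$, then $H_1(s)<H_2(s)$ and $\dot U_1(s)\ge\dot U_2(s)$, by (\ref{chain}) and Lemma~\ref{lem:frozen}.(III). Therefore,
\begin{equation}
(U_1-U_2)^+\ \text{ is increasing.}\label{comp}
\end{equation}

Next, let $\tilde H$ be admissible and let $\tilde U(s)=C(\tilde H(s),s)>0$. Then $\tilde H(s)=\eta(s,\tilde U(s),s)$, so $\tilde U'=-\Lambda(\tilde U,\cdot)\le0$. For any $c>\tilde U(\infty)$, we have $\Lambda(c,s)\le-\tilde U'(s)$ for all large $s$, and the right-hand side is integrable at infinity. Hence
\begin{equation}
c_*\le\tilde U(\infty)<\infty.\label{adm}
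\end{equation}
In view of (\ref{adm}) and Lemma~\ref{lem:diag}, it remains to prove (I)--(III) when $c_*<\infty$.

\underline{\em The boundary.}
Let $U$ be as in Lemma~\ref{lem:diag}. By (P2), we may define $H(s)=\eta(s,U(s),s)$. This is a $C^1$ curve in $\D$ with $C(H(s),s)=U(s)$. By (\ref{U-ODE}) and (\ref{chain}), it solves (\ref{H-ODE}) and has the required limit. Lemmas~\ref{lem:diag} and~\ref{lem:frozen}.(II) give (\ref{v=w}), as well as $v>G$ for $x>H(s)$. Moreover, $v>0$ because $X$ reaches arbitrarily low levels with positive probability. It follows that $\{v=G^+\}=\{x\le H(s)\}$ and that $H$ is admissible.

Uniqueness in (I) follows from (\ref{comp}), applied in both orders. If $\tilde H$ is admissible, then (\ref{comp}) and (\ref{adm}) give $U\le\tilde U$, that is, $H\ge\tilde H$. The square bracket in (\ref{H-ODE}), multiplied by $f(s)$, equals
\[
v(s,s)+K+rK\int_{H(s)}^sW(z,s)\,dz>0.
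\]
Thus $\dot H>0$, and (I) is proved.

\underline{\em The representation (\ref{premium}).}
The function $\Pi(x,s)=\rho(x,s)\ind{x\le H(s)}$ is non-negative. It is increasing in $s$, because $H$ and $f$ are increasing and $q(x)>0$ for $x\le H(s)$. For $s\le N<\infty$, let
\[
Q(s)=\frac1{\psi(s)}\,\e_{s,s}\int_0^{T_N}e^{-rt}\Pi(X_t,S_t)\,dt\le\frac{R_N[\Pi(\cdot,N)](s)}{\psi(s)}<\infty.
\]
Let $s<y\le N$. By the strong Markov property at $T_y$, the difference $Q(s)-Q(y)$ lies between the values at $\ell=s$ and $\ell=y$ of
\[
\frac{R_y[\Pi(\cdot,\ell)](s)}{\psi(s)}\stackrel{(\ref{pot})}{=}\frac{w(s,\ell;H(\ell))}{\psi(s)}-\frac{w(y,\ell;H(\ell))}{\psi(y)}.
\]
The mean value theorem now gives $\dot Q(s)=-L(H(s),s)=\dot U(s)$ on $]0,N]$. Since $Q(N)=0$, we obtain $U(s)=U(N)+Q(s)$. Letting $N\to\infty$ proves (\ref{premium}) for $x=s$. For $x<s$, (\ref{pot}) gives
\[
v(x,s)=\frac{\psi(x)}{\psi(s)}\,v(s,s)+R_s[\Pi(\cdot,s)](x),
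\]
and (\ref{premium}) follows from the strong Markov property at $T_s$.

\underline{\em Optimality.}
For any $\tau\in\T$, (\ref{premium}) and the strong Markov property yield
\begin{align}
v(x,s)-\e\bigl[e^{-r\tau}G^+(X_\tau,S_\tau)\bigr]
={}&\e\bigl[e^{-r\tau}(v-G^+)(X_\tau,S_\tau)\bigr]+\e\int_0^\tau e^{-rt}\Pi(X_t,S_t)\,dt\nonumber\\
&+c_*\Bigl(\psi(x)-\e\bigl[e^{-r\tau}\psi(X_\tau)\bigr]\Bigr).\label{loss}
\end{align}
All three terms on the right are non-negative, and the first two vanish for $\tau=\tau^*$. Hence $\tau^*$ is optimal exactly under the stated condition. If some $\tau$ is optimal, then the first term vanishes, which forces $\tau\ge\tau^*$. The third term is increasing in $\tau$, because $e^{-rt}\psi(X_t)$ is a positive supermartingale. It therefore vanishes for $\tau^*$ as well, and $\tau^*$ is optimal.
\eop

\begin{rem}{\rm
For a geometric Brownian motion with volatility $\sigma$,
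\[
W(z,x)=\frac{2\left[(x/z)^n-(x/z)^m\right]}{\sigma^2(n-m)z},\quad\text{for }z<x.
\]
With $a=1$ and $f(s)=s^b$, (\ref{w}) and (\ref{H-ODE}) become the candidate value function and the ODE of~\cite{RZ17}. In the example of~\cite{RZ25}, we have $v\le1/x$, so $c_*=0$. It is shown there that a continuum of solutions lies above the optimal one and yields candidates taking negative values. Theorem~\ref{main} shows that, in general, the single constraint $w>G^+$ on the diagonal restores the maximality principle. Finally, (\ref{loss}) holds in any filtration for which $X$ is strong Markov, so a larger filtration of this kind does not change the solution.
}\eop\end{rem}

\section{Ramifications for general diffusions, bubbles and exponential L\'evy models}
\label{sec:ram}

We first consider an arbitrary diffusion
\begin{equation}
dX_t=\mu(X_t)X_t\,dt+\sigma(X_t)X_t\,dB_t\label{diff}
\end{equation}
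that does not leave $]0,\infty[$, where $\mu$ and $\sigma>0$ are continuous and $B$ is a Brownian motion. Let $\cL$ be its generator. Let $\psi$ and $\varphi$ be the increasing and the decreasing positive solutions to $\cL g=rg$, so that $\e_x[e^{-rT_y}]=\psi(x)/\psi(y)$ and $\e_x[e^{-r\tau_h}]=\varphi(x)/\varphi(h)$ for $h\le x\le y$ (see \cite[II.10]{BS02}). With $F=\psi/\varphi$ and $\varphi_y=F(y)\varphi-\psi$, we have $F'>0$ and
\begin{equation}
\e_x\bigl[e^{-r\tau_h}\ind{\tau_h<T_y}\bigr]=\frac{\varphi_y(x)}{\varphi_y(h)},\quad\text{for }h\le x<y.\label{down}
\end{equation}

We allow for any reward $G^+$ with
\[
G(x,s)=f(s)\alpha(x)-\beta(x),
\]
where $\alpha>0$ and $\beta\ge0$ are $C^2$ and $\beta$ is bounded near $0$. We denote the value function by $V$. The choices $(\alpha,\beta)=(x^{-a},K)$ and $(\alpha,\beta)=(1,Kx^a)$ give $V=v$ and $V=u$. No assumption now forces the stopping region to have a single boundary. We define
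\begin{equation}
\Lambda(c,s)=\frac{F'(s)}{F(s)}\sup_{0<h<s}\frac{\bigl(G(h,s)-c\psi(h)\bigr)^+}{\varphi(h)\bigl(F(s)-F(h)\bigr)},\quad\text{if }c\psi(s)>G(s,s),\label{Lambda-diff}
\end{equation}
and $\Lambda(c,s)=\infty$ otherwise, and we define $c_*$ by (\ref{cstar}).

\begin{thm}\label{thm:diff}
If $c_*=\infty$, then $V\equiv\infty$. If $c_*<\infty$, then $V$ is finite, $U(s)=V(s,s)/\psi(s)$ is the only non-negative solution to (\ref{U-ODE}), and $V(x,s)=\psi(x)\Theta(x,s,U(s),s)$. If $c_*=0$ and $\lim_{x\downarrow0}\alpha(x)/\varphi(x)=0$, then the first entry time of $\{V=G^+\}$ is optimal.
\end{thm}
{\bf Proof.}
If $\alpha/\varphi$ is unbounded near $0$, then $\Lambda\equiv\infty$. In this case $V\equiv\infty$, because $V(x,s)\ge G(h,s)\varphi(x)/\varphi(h)$ for all $h<x$. We therefore assume that $\alpha/\varphi$ is bounded near $0$, and we check (P1)--(P3).

On $]0,y]$, the function $G^+(\cdot,\ell)$ is bounded by a multiple of $\varphi$. Since $e^{-rt}\varphi(X_t)$ is a supermartingale, (P1) follows.

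Let $X_0=s$ and let $\theta$ be the exit time from $]s-\varepsilon,s+\varepsilon[$. As $\varepsilon\downarrow0$, we have $\e[\theta]=O(\varepsilon^2)$ and $\e[e^{-r\theta}\ind{X_\theta=s+\varepsilon}]\to\frac12$. Dynkin's formula for $G(\cdot,s)$ shows that stopping at $\theta$ earns at least $G(s,s)+\frac12f'(s)\alpha(s)\varepsilon+o(\varepsilon)$. This proves (P2).

For (P3), let $c_0\psi(s)>G(s,s)$. Choose $d<s$ such that $G(\cdot,\ell)<c\psi$ on $[d,y]$ for all $(y,c,\ell)$ near $(s,c_0,s)$, and put
\[
A(y,c,\ell)=\sup_{h\le d}\frac{\bigl(G(h,\ell)-c\psi(h)\bigr)^+}{\varphi_y(h)}.
\]
This function is finite and continuous, because $\alpha/\varphi$, $\beta/\varphi$ and $F$ are bounded on $]0,d]$. For $c\ge0$ and $x\in[d,y[$,
\begin{align*}
\psi(x)\bigl(\Theta(x,y,c,\ell)-c\bigr)&=\sup_{\tau\in\T}\e_x\Bigl[e^{-r\tau}\bigl(G^+(X_\tau,\ell)-c\psi(X_\tau)\bigr)\ind{\tau<T_y}\Bigr]\\
&=A(y,c,\ell)\,\varphi_y(x).
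\end{align*}
The first equality is optional sampling for $e^{-rt}\psi(X_t)$ stopped at $T_y$. The second follows the argument of Beibel and Lerche~\cite{BL00}. We have $G^+-c\psi\le A\varphi_y$ on $]0,y[$, and $e^{-rt}\varphi_y(X_t)$ stopped at $T_y$ is a non-negative supermartingale, which gives the upper bound. The times $\tau_h$ and $T_y$ give the lower bound, by (\ref{down}). Since $\varphi_y(x)/\psi(x)=(F(y)-F(x))/F(x)$, property (P3) holds with $\Lambda$ given by (\ref{Lambda-diff}).

Lemma~\ref{lem:diag} now applies. As $\Lambda$ is decreasing in $c$, the distance between two solutions to the ODE in (\ref{U-ODE}) is increasing, which proves uniqueness.

For the last claim, let $\Xi_t=e^{-rt}G^+(X_t,S_t)$. For all $\tau\in\T$ and $N>s$,
\begin{gather*}
\e\bigl[\Xi_\tau\ind{\tau\ge T_N}\bigr]\le\psi(x)U(N),\\
\e\bigl[\Xi_\tau\ind{\tau<T_N,\,X_\tau\le\varepsilon}\bigr]\le f(N)\varphi(x)\sup_{z\le\varepsilon}\frac{\alpha(z)}{\varphi(z)}.
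\end{gather*}
Both bounds can be made arbitrarily small by choosing first $N$ and then $\varepsilon$. On the remaining event, $\Xi_\tau$ is at most a constant times $e^{-r\tau}$. Hence $(\Xi_\tau)_{\tau\in\T}$ is uniformly integrable and $\sup_\tau\e[\Xi_\tau\ind{\tau\ge t}]\to0$ as $t\to\infty$. It follows that $\tau\mapsto\e[\Xi_\tau]$ is continuous along monotone sequences of $[0,\infty]$-valued stopping times. For a non-negative reward with this property and a finite value, the first time at which value and reward coincide is optimal (see \cite[Section~2]{KQ12}, after mapping $[0,\infty]$ onto a finite time interval).
\eop

\begin{rem}{\rm
Once $U$ is known, the one-dimensional theory of Dayanik and Karatzas~\cite{DK03} gives $V$ off the diagonal. Namely, $V(\cdot,s)/\varphi$ is the smallest majorant of $G^+(\cdot,s)/\varphi$ on $]0,s]$ that is concave as a function of $F$ and equals $U(s)F(s)$ at $s$. When Theorems~\ref{main} and~\ref{thm:diff} both apply, (\ref{Lambda}) and (\ref{Lambda-diff}) agree, since both are the limit in (P3).
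}\eop\end{rem}

We turn to bubbles. Suppose that $\mu$ in (\ref{diff}) is constant, that $\sigma$ is bounded near $0$, and that
\begin{equation}
\int_1^\infty\frac{dx}{x\sigma^2(x)}<\infty.\label{bubble}
\end{equation}
Then $X$ does not leave $]0,\infty[$ and $e^{-\mu t}X_t$ is a strict local martingale (see \cite{MU12}), which is the model of a bubble in Cox and Hobson~\cite{CH05}. The CEV volatilities $\sigma(x)=\sigma_0x^\gamma$, with $\gamma>0$, are examples.

\begin{thm}\label{thm:bubble}
Consider such a model, and let $f(s)=s^b$.

\smallskip\noindent{\rm (I)} The value $u$ is finite if and only if $b<1$. The value $v$ is finite if and only if $b<1$ and $x^{-a}/\varphi(x)$ is bounded near $0$. Whenever the value is finite, $c_*=0$.

\smallskip\noindent{\rm (II)} Suppose that $b<1$, $\sigma$ is increasing and $\frac12a(a+1)\sigma^2(0+)<r+a\mu$. Then $v$ is finite and is given by Theorem~\ref{main}, the time $\tau^*$ is optimal, and
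\[
\lim_{s\to\infty}H(s)=h_*<\infty,
\]
where $h_*$ is the unique maximiser of $x^{-a}/\varphi(x)$. In particular, this limit depends on neither $b$ nor $K$.
\end{thm}
{\bf Proof.}
By (\ref{bubble}), the scale density $p'(x)=\exp\bigl(-\int_1^x2\mu z^{-1}\sigma^{-2}(z)\,dz\bigr)$ has a positive finite limit at $\infty$. Thus $p(\infty)=\infty$, while $p$ is integrable at $\infty$ against the speed density $2/(\sigma^2x^2p')$. So $\infty$ is an entrance boundary, and $\varphi(\infty)>0$ (see \cite[II.6 and II.10]{BS02}). Since $F'$ is a constant multiple of $p'/\varphi^2$, each of $F'(s)$, $F(s)/s$ and $\psi(s)/s$ has a positive finite limit.

Let $\alpha=1$ or $\alpha=x^{-a}$, according to the problem. We have seen that the value is infinite unless $\alpha/\varphi$ is bounded near $0$, which is automatic for $\alpha=1$. We may therefore assume that $M=\sup\alpha/\varphi<\infty$.

Taking $h=1$ in (\ref{Lambda-diff}) gives $\liminf_{s\to\infty}s^{2-b}\Lambda(c,s)>0$ for every $c$. Hence $c_*=\infty$ if $b\ge1$. Now let $b<1$ and $c>0$. Then $c\psi(s)>G(s,s)$ for large $s$. The numerator in the supremum vanishes unless $h\le1$ or $c\psi(h)<s^b$, and for all such $h$ we have $F(h)\le F(s)/2$ when $s$ is large. Therefore,
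\[
\Lambda(c,s)\le2Ms^bF'(s)/F^2(s)=O(s^{b-2}).
\]
Thus $c_*=0$, and (I) follows from Theorem~\ref{thm:diff}.

For (II), let $\chi(x)=x^{-a}/\varphi(x)$. We can choose $a'>a$ and $y>0$ such that $(\cL-r)x^{-a'}\le0$ on $]0,y]$. The left-hand side of (\ref{down}) is then at most $(h/x)^{a'}$, so $1/\varphi(h)=O(h^{a'})$ as $h\downarrow0$. Hence $\chi(0+)=0$. By (I) and Lemma~\ref{lem:models}, Theorem~\ref{main} applies with $c_*=0$.

By (\ref{bubble}), $\sigma$ is unbounded, so $x_0=\inf\{x\mid q(x)\le0\}$ lies in $]0,\infty[$. The second derivative of $\chi$ with respect to $F$ has the sign of $(\cL-r)x^{-a}=-q(x)x^{-a}$. As a function of $F$, therefore, $\chi$ is strictly concave up to $x_0$ and convex afterwards. Being positive with $\chi(\infty)=0$, it is strictly decreasing on $[x_0,\infty[$. So $\chi$ has a unique maximiser $h_*$, which lies in $]0,x_0]$.

Let $s>x_0$, and note that $H(s)<\Gamma(s)\le x_0$. By Lemma~\ref{lem:frozen}.(II), $\tau_{H(s)}$ is optimal for $\Theta(x_0,s,U(s),s)$. Comparing it with the times $\tau_h$ by means of (\ref{down}), we see that $H(s)$ maximises
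\[
h\mapsto\frac{h^{-a}-s^{-b}\bigl(K+U(s)\psi(h)\bigr)}{\varphi(h)\bigl(1-F(h)/F(s)\bigr)}
\]
over $]0,x_0]$. As $s\to\infty$, these functions converge to $\chi$ uniformly on $]0,x_0]$. It follows that $H(s)\to h_*$.
\eop

\begin{rem}{\rm
For a geometric Brownian motion, the critical power is $a+n$ and $H$ grows like a power of $s$. In a bubble, the critical power is $1$ whatever $a$, $r$ and $\mu$ are. For instance, the option paying $(S/X-K)^+$ has infinite value at every discount rate. This complements the known fact that lookback calls have infinite value in bubble models (see \cite{CH05,HLW07}).

As an example, let $\mu=0$ and $\sigma(x)=\sigma_0x$, and put $\nu=\sqrt{2r}/\sigma_0$. Then $\psi(x)=xe^{-\nu/x}$ and $\varphi(x)=x\sinh(\nu/x)$. Hence $h_*=\nu/t_*$, where $t_*>0$ solves $t\coth t=a+1$.
}\eop\end{rem}

Finally, we consider Model II. For $q>0$, we define
\[
Z_a(\theta)=1+q\int_0^\theta e^{at}W^{(r)}(t)\,dt\qquad\text{and}\qquad Z_0(\theta)=1+r\int_0^\theta W^{(r)}(t)\,dt.
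\]

\begin{thm}\label{thm:levy}
In Model II with $f(s)=s^b$, the value $v$ is finite if and only if $q\ge0$ and $b<a+n$. Suppose that $b<a+n$.

\smallskip\noindent{\rm (I)} If $q>0$, then Theorem~\ref{main} applies with $c_*=0$, the time $\tau^*$ is optimal, and
\begin{equation}
v(x,s)=\frac{s^b}{x^a}\,Z_a\Bigl(\ln\frac x{H(s)}\Bigr)-KZ_0\Bigl(\ln\frac x{H(s)}\Bigr).\label{v-levy}
\end{equation}
The equation $Z_a'=bZ_a$ has a unique positive solution $\theta_*$. If $K>0$ and $b\ne a$, then
\begin{align*}
H(s)/s&\to e^{-\theta_*}&&\text{as }s^{b-a}\to\infty,\\
H(s)/s^{b/a}&\to\left(\frac{qn}{r(n+a)K}\right)^{1/a}&&\text{as }s^{b-a}\to0.
\end{align*}

\noindent{\rm (II)} If $q=0$, then no optimal stopping time exists and, for every $K\ge0$,
\[
v(x,s)=\frac{s^b}{x^a}\left[1+\frac b{a+n-b}\left(\frac xs\right)^{a+n}\right].
\]
\end{thm}
{\bf Proof.}
Let $v_0$ be the value for $K=0$, so that
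\begin{equation}
(v_0-K)^+\le v\le v_0.\label{v0}
\end{equation}
The changes of measure below are made on the canonical path space.

If $q<0$, then $v_0\ge s^bx^{-a}e^{-qt}$ for all $t>0$, so $v=\infty$. If $b>a+n$, then stopping at $T_y$, for $y\ge s$, gives $v_0\ge x^ny^{b-a-n}$, so again $v=\infty$. If $b=a+n$, let $\hat\p$ have density process $e^{-rt}(X_t/x)^n$. Under $\hat\p$, the process $Y$ is a L\'evy process whose increments are unbounded below. Hence the first time $\tau$ at which $S/X\ge j$ is $\hat\p$-a.s.\ finite for every $j$, and
\[
v_0(x,s)\ge x^n\,\hat\e\bigl[(S_\tau/X_\tau)^b\bigr]\ge x^nj^b.
\]
Thus $v=\infty$ in this case as well. From now on, $b<a+n$.

Suppose that $q=0$, and let $\tilde\p$ have density process $e^{-rt}(X_t/x)^{-a}$. For every $\tau\in\T$,
\[
\e\bigl[e^{-r\tau}S_\tau^bX_\tau^{-a}\bigr]=x^{-a}\,\tilde\e\bigl[S_\tau^b\ind{\tau<\infty}\bigr]\le x^{-a}\,\tilde\e\bigl[S_\infty^b\bigr].
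\]
Constant times $t\to\infty$ approach this bound, while $Ke^{-rt}\to0$. So $v=x^{-a}\tilde\e[S_\infty^b]$. By (\ref{exit}), $\tilde\p(T_y<\infty)=(x/y)^{a+n}$, which gives the formula in (II). Since $v>G^+$ everywhere, no stopping time is optimal.

Suppose that $q>0$. By Lemma~\ref{lem:models}, $w(x,s;h)$ is the right-hand side of (\ref{v-levy}) with $h$ in place of $H(s)$. We have $Z_a'(0)=0<bZ_a(0)$, and $Z_a$ grows like $e^{(a+n)\theta}$, which is faster than $e^{b\theta}$. Hence $Z_a'(\theta_*)=bZ_a(\theta_*)$ for some $\theta_*>0$. For $K=0$, this identity says precisely that $s\mapsto se^{-\theta_*}$ solves (\ref{H-ODE}). This solution is admissible because $Z_a(\theta_*)>1$, and
\[
C(se^{-\theta_*},s)=s^{b-a-n}Z_a(\theta_*)\to0\quad\text{as }s\to\infty.
\]
By (\ref{adm}) and Theorem~\ref{main}.(I), it is the exercise boundary for $K=0$. In particular, $\theta_*$ is unique and $v_0(s,s)=s^{b-a}Z_a(\theta_*)$. For general $K$, (\ref{v0}) now shows that $v$ is finite and that $c_*=U(\infty)=0$. Formula (\ref{v-levy}) is (\ref{v=w}).

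To derive the limits, put $k=Ks^{a-b}$ and $\theta=\ln(s/H(s))$. On the diagonal, (\ref{v0}) reads
\[
\bigl(Z_a(\theta_*)-k\bigr)^+\le Z_a(\theta)-kZ_0(\theta)\le Z_a(\theta_*).
\]
Since $Z_0\le(1\vee r/q)Z_a$, we obtain $Z_a(\theta)\to Z_a(\theta_*)$, and so $\theta\to\theta_*$, as $k\to0$. The same inequalities give $k\le Z_a(\theta)/Z_0(\theta)\le k+Z_a(\theta_*)$. As $k\to\infty$, it follows that $\theta\to\infty$ and
\[
k\sim\frac{Z_a(\theta)}{Z_0(\theta)}\sim\frac{qn}{r(n+a)}\,e^{a\theta},
\]
which is the second limit.
\eop

\begin{rem}{\rm
For $K=0$ and $q>0$, a change of measure turns the problem into the Russian option solved in~\cite{AKP04}, so that case is not new. For a geometric Brownian motion and $a=1$, the two limits in (I) are the constants found in~\cite{RZ17} for $s\to\infty$, and the theorem also describes $H$ as $s\downarrow0$. It settles the two borderline cases in opposite ways: $v$ is infinite if $b=n+1$, whereas $v$ is finite but not attained if $m+1=0$ and $b<n+1$.
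}\eop\end{rem}

\section*{Appendix: Proofs of the lemmas in Section~\ref{sec:main}}

{\bf Proof of Lemma~\ref{lem:models}.}
\underline{\em Model II.}
For the stated $\psi$ and $W$, (\ref{exit}) and (\ref{res}) are the standard exit and resolvent identities for spectrally negative L\'evy processes (see \cite[Theorems~3.12 and~8.1, Corollary~8.8]{K14}). Weak and strict passage times coincide, because $0$ is regular for both half-lines. Since $W^{(r)}(0)=0$, Fubini's theorem gives
\[
x\frac{\partial}{\partial x}\int_h^xW(z,x)g(z)\,dz=\int_0^{\ln(x/h)}g(xe^{-t})\,dW^{(r)}(t).
\]
This is jointly continuous in $(h,x)$, as is the derivative $-W(h,x)g(h)$ with respect to $h$. The process reaches arbitrarily low levels because $Y$ is not a subordinator.

\underline{\em Model I.}
The non-degenerate diffusion part can take $X$ to any level before the first jump. For each $z$, let $W(z,\cdot)$ vanish on $]0,z]$ and solve
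\[
(\cL-r)W(z,\cdot)=0\ \text{ on }\ ]z,\infty[,\qquad W(z,z+)=0,\qquad W_x(z,z+)=\frac2{\sigma^2(z)z^2}.
\]
The jump term at $x$ involves only values at points not exceeding $x$. After integration, this is therefore a linear Volterra system for $(W,W_x)$. Picard iteration converges locally uniformly in $(z,x)$, and $W$, $W_x$, $W_{xx}$ are jointly continuous on $\{z\le x\}$. This gives the required $C^1$ property. At a first zero of $W_x(z,\cdot)$ in $]z,\infty[$, the equation would give $W_{xx}>0$, which is impossible. Hence $W(z,x)>0$ for $x>z$. Dynkin's formula for $W(z,\cdot)$ up to $\tau_z\wedge T_y$ yields the second identity in (\ref{exit}).

The first identity holds for some increasing $\psi>0$, by the strong Markov property and the absence of upward jumps. Stopping at the first jump or at the exit from a compact interval writes $\psi$ on that interval as a sum of two terms. One is harmonic for the diffusion part killed at rate $r+\lambda$. The other is the corresponding Green potential of the bounded function $\lambda(x)\int\psi(xj)\,\pi(dj)$. Both are $C^1$.

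If $g$ is continuous with compact support in $]0,\infty[$, then $I(x)=\int_0^xW(z,x)g(z)\,dz$ is $C^2$, vanishes near $0$ and satisfies $(\cL-r)I=g$. Dynkin's formula gives $\e_x[e^{-rT_y}]I(y)=I(x)+R_yg(x)$, which is (\ref{res}). The identity extends to Borel $g\ge0$ by a monotone class argument.

\underline{\em Assumption~\ref{A2}.}
In both models, $e^{-rt}X_t^{-a}=x^{-a}D_t{\mathcal E}_t$, where $D_t=\exp\bigl(-\int_0^tq(X_{t'})\,dt'\bigr)$ and ${\mathcal E}$ is a positive local martingale. In Model II, ${\mathcal E}$ is an Esscher martingale. In Model I, the change of measure associated with ${\mathcal E}$ replaces $\mu$ by $\mu-a\sigma^2$ and $\pi(dj)$ by the finite measure $j^{-a}\pi(dj)$. The new coefficients are bounded on $]0,y]$, so the transformed process cannot reach $0$ before $T_y$. Hence ${\mathcal E}$ stopped at $T_y$ is a martingale. In both models, $q$ is bounded on $]0,y]$, so $D{\mathcal E}-\int{\mathcal E}\,dD$ stopped at $T_y$ is a martingale, as required.
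\eop

\bigskip\noindent
{\bf Proof of Lemma~\ref{lem:frozen}.}
We fix $\ell$ and suppress it in $G$, $\rho$, $\Gamma$ and $w$.

\underline{\em Proof of (I).}
There are constants $\varepsilon,M>0$ such that $q(z)z^{-a}+M\ge\varepsilon z^{-a}$ on $]0,y]$. Taking expectations in Assumption~\ref{A2} and using monotone convergence, we obtain
\[
\e_x\int_0^{T_y}e^{-rt}\bigl(1+|q(X_t)|\bigr)X_t^{-a}\,dt<\infty.
\]
In particular, $\e_x[e^{-rt}X_t^{-a}\ind{t<T_y}]\to0$ along some sequence $t\to\infty$. We pass to the limit along this sequence in the martingale identity, and we use $1=\e_x[e^{-rT_y}]+rR_y1(x)$, to obtain
\begin{equation}
G(x)=\frac{\psi(x)}{\psi(y)}\,G(y)+R_y\rho(x),\qquad R_y|\rho|(x)<\infty.\label{G-pot}
\end{equation}
On the other hand, (\ref{res}) and (\ref{w}) give
\[
R_y\bigl[\rho{\bf 1}_{]h,y[}\bigr](x)=\frac{\psi(x)}{\psi(y)}\bigl(w(y;h)-G(y)\bigr)-\bigl(w(x;h)-G(x)\bigr).
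\]
Combining the two identities proves (\ref{pot}). By the strong Markov property, it follows that, for every stopping time $\tau\le T_y$,
\begin{equation}
\e_x\bigl[e^{-r\tau}w(X_\tau;h)\bigr]=w(x;h)-\e_x\int_0^\tau e^{-rt}\rho(X_t)\ind{X_t\le h}\,dt.\label{dynkin}
\end{equation}

\underline{\em Proof of (II).}
The function $h\mapsto w(y;h)$ has derivative $-W(h,y)\rho(h)$. It is thus strictly decreasing on $]0,y\wedge\Gamma]$ and increasing on $[y\wedge\Gamma,y]$. Consequently, $w(y;y\wedge\Gamma)\le w(y;y)=G(y)<c\psi(y)$. By (\ref{G-pot}) and (\ref{res}),
\[
\frac{\psi(y)}{\psi(x)}\,G(x)\le G(y)+\int_0^yW(z,y)\rho^+(z)\,dz.
\]
The left-hand side tends to $\infty$ as $x\downarrow0$. So the integral diverges, and $w(y;h)\to\infty$ as $h\downarrow0$. This gives the existence and uniqueness of $\eta$. The implicit function theorem shows that $\eta$ is $C^1$.

Let $x\in\,]\eta,y]$. If $x\le\Gamma$, then $w(x;\eta)>G(x)$ is clear from (\ref{w}). If $x>\Gamma$, put $\delta=W(\Gamma,x)/W(\Gamma,y)>0$. By (\ref{ratio}) and the sign of $\rho$, we have $W(z,x)\rho(z)\ge\delta W(z,y)\rho(z)$ for all $z<y$. Integrating over $]\eta,y[$ yields
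\[
w(x;\eta)-G(x)\ge\delta\bigl(c\psi(y)-G(y)\bigr)>0.
\]

Now let $c\ge0$. Since $\rho>0$ on $]0,\eta]$, (\ref{pot}) gives $w(\cdot\,;\eta)\ge0$. Thus $w(\cdot\,;\eta)\ge G^+$ on $]0,y]$, with equality on $]0,\eta]$. Applying (\ref{dynkin}) at $\tau\wedge T_y$ shows that the expectation in (\ref{Theta}) is at most $w(x;\eta)$, with equality for $\tau=\tau_\eta$.

\underline{\em Proof of (III).}
The claim about $C$ was shown above. By (\ref{pot}),
\[
L(h,s)=\lim_{y\downarrow s}\frac{R_y[\rho(\cdot,s){\bf 1}_{]0,h]}](s)}{(y-s)\psi(s)}.
\]
The claims about $L$ follow because $\rho(\cdot,s)>0$ on $]0,\Gamma(s)[$.
\eop

\bigskip\noindent
{\bf Proof of Lemma~\ref{lem:P}.}
The function $\Theta$ is increasing in $c$, and it is finite for large $c$ by Lemma~\ref{lem:frozen}.(II). This proves (P1).

For (P2), let $h=s-\varepsilon>0$, $y=s+\varepsilon<N$ and $\delta=W(h,s)/W(h,y)>0$. We start from $(s,s)$ and stop at $\tau_h\wedge T_y$. On $\{\tau_h<T_y\}$, the payoff is at least $G(X_{\tau_h},s)=w(X_{\tau_h},s;h)$. Hence (\ref{exit}) and (\ref{dynkin}) give
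\[
v^N(s,s)\ge w(s,s;h)+\delta\bigl[G(y,y)-w(y,s;h)\bigr].
\]
By (\ref{ratio}), $W(z,s)\le\delta W(z,y)$ for $z\ge h$. Therefore,
\[
v^N(s,s)-G(s,s)\ge\delta\left[G(y,y)-G(y,s)-2\int_h^yW(z,y)|\rho(z,s)|\,dz\right].
\]
Since $W$ is continuous and vanishes on the diagonal, the bracket equals $f'(s)s^{-a}\varepsilon+o(\varepsilon)$. It is strictly positive for small $\varepsilon$.

The monotonicity and continuity of $\Lambda$ in (P3) follow from Lemma~\ref{lem:frozen}.(II)--(III). Near $(s,s,c_0,s)$, we have
\[
\Theta(x,y,c,\ell)-c=\frac{w(x,\ell;\eta)}{\psi(x)}-\frac{w(y,\ell;\eta)}{\psi(y)},
\]
where $\eta=\eta(y,c,\ell)\to\eta(s,c_0,s)<s$. As $w/\psi$ is $C^1$ on $\{h<x\}$, the mean value theorem gives the limit in (P3).
\eop

\bigskip\noindent
{\bf Proof of Lemma~\ref{lem:diag}.}
Let $U_N(s)=v^N(s,s)/\psi(s)$, for $s<N\le\infty$.

\underline{\em Two-sided bounds.}
Let $x\le s\le y<N$. Since $X$ has no upward jumps, $(X_{T_y},S_{T_y})=(y,y)$ on $\{T_y<\infty\}$. The strong Markov property therefore gives
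\[
v^N(x,s)=\sup_{\tau\in\T}\e_{x,s}\Bigl[e^{-r\tau}G^+(X_\tau,S_\tau)\ind{\tau<T_y}+e^{-rT_y}v^N(y,y)\ind{T_y\le\tau}\Bigr].
\]
Before $T_y$, we have $s\le S\le y$. Hence
\begin{equation}
U_N(y)\le\Theta\bigl(x,y,U_N(y),s\bigr)\le\frac{v^N(x,s)}{\psi(x)}\le\Theta\bigl(x,y,U_N(y),y\bigr),\label{sandwich}
\end{equation}
all terms being infinite if $U_N(y)=\infty$. In particular, $U_N$ is decreasing. By (P1), $v$ is either finite everywhere or identically infinite. For $N<\infty$ and any $c\ge0$, we also have
\begin{equation}
U_N(s)\le\Theta(s,N,c,N)<\infty.\label{terminal}
\end{equation}
If $v$ is finite, then (\ref{sandwich}) with $y=s$ and $N=\infty$ is the last identity of the lemma.

\underline{\em The differential equation.}
Suppose that $U_N$ is finite. Put $x=s$ in (\ref{sandwich}) and let $s\uparrow y$. By (P2) and (P3), $U_N$ is left-continuous. Next, take any $c>U_N(s+)$. By (P2) and continuity, $c\psi(s)>G(s,s)$, so
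\[
U_N(s)\le\Theta(s,y,c,y)\to c\quad\text{as }y\downarrow s.
\]
Thus $U_N$ is right-continuous as well.

By (\ref{sandwich}), the quotient $(U_N(s)-U_N(y))/(y-s)$ lies between the values at $\ell=s$ and $\ell=y$ of
\[
\frac{\Theta(s,y,U_N(y),\ell)-U_N(y)}{y-s}.
\]
If $s$ and $y$ tend to a common point $\xi<N$, then both values tend to $\Lambda(U_N(\xi),\xi)$, by (P3). It follows that $U_N$ is $C^1$ and
\begin{equation}
\dot U_N(s)=-\Lambda\bigl(U_N(s),s\bigr)\quad\text{for all }s<N.\label{UN}
\end{equation}

\underline{\em Necessity of the test.}
Suppose that $v$ is finite, so that $U=U_\infty$ decreases to a limit $U(\infty)\ge0$. If $c>U(\infty)$, then $\Lambda(c,s)\le\Lambda(U(s),s)=-\dot U(s)$ for all large $s$. The right-hand side is integrable at infinity. Hence $c_*\le U(\infty)<\infty$.

\underline{\em Sufficiency of the test.}
Suppose that $\int_{s_0}^\infty\Lambda(c,\xi)\,d\xi<\infty$. Then there are arbitrarily large $N$ with $\Lambda(c,N)<\infty$, that is, with $c\psi(N)>G(N,N)$. For such $N$, (\ref{terminal}) and (P3) give $U_N(N-)\le c$. Wherever $U_N>c$, (\ref{UN}) gives $-\dot U_N\le\Lambda(c,\cdot)$. Therefore,
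\[
U_N(s)\le c+\int_s^\infty\Lambda(c,\xi)\,d\xi\quad\text{for all }s\in[s_0,N[.
\]
Since $T_N\uparrow\infty$, monotone convergence gives $v^N\uparrow v$, and the same bound holds for $U$. Thus $v$ is finite and $U(\infty)\le c$. Taking the infimum over $c$ yields $U(\infty)\le c_*$. Together with the previous step, this proves (\ref{U-ODE}).
\eop

\end{document}
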